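\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\e}{\eqref}
\newcommand{\q}{\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ti}{\tilde}

\begin{document}

\title[Optimal remainders in the critical case]
{Jacobi operators with increasing coefficients.\\
Optimal remainders in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

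\begin{abstract}
We consider Jacobi operators with coefficients
$a_n=n^\sigma(1+\alpha n^{-1}+\xi_n)$ and
$b_n=\pm2n^\sigma(1+\beta n^{-1}+\zeta_n)$. Their absolutely continuous
spectrum and the asymptotics of their orthonormal polynomials are known if the
remainders $\xi_n$, $\zeta_n$ are $O(n^{-2})$ (Yafaev) or are summable with a
power weight (\'Swiderski and Trojan). We find a necessary and sufficient
condition on a majorant of the remainders for the absolutely continuous
spectrum to be preserved: its weighted sums over explicit blocks must be square
summable. Under this condition we construct Jost solutions, express the
spectral weight through the Jost function, prove a local Szeg\H{o} condition
and obtain asymptotics of the polynomials on and off the spectrum. If the
condition fails, then some remainder below the majorant makes the spectrum
purely singular. For example, the Laguerre coefficients may be perturbed by
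$O(n^{-p})$ if and only if $p>1/4$.
\end{abstract}

\maketitle

\section{Introduction. Setting of the problem}

\subsection{Jacobi operators}

Given $a_n>0$ and $b_n\in\R$, $n\in\Z_+=\{0,1,\dots\}$, put $a_{-1}=0$ and
\[
(J_{\min}F)_n=a_{n-1}F_{n-1}+b_nF_n+a_nF_{n+1}
\]
for finitely supported sequences $F$. This is a symmetric operator in
$\ell^2(\Z_+)$. When it is essentially self-adjoint, we write $J$ for its
closure and $R(z)=(J-z)^{-1}$. The spectrum of $J$ will be studied through the
solutions of the equation
\begin{equation}\label{Jy}
a_{n-1}F_{n-1}+b_nF_n+a_nF_{n+1}=zF_n,\q n\ge1.
\end{equation}

\subsection{Orthogonal polynomials}

Let $P(z)=(P_n(z))$ be the solution of \e{Jy} with $P_0=1$ and
$P_1=(z-b_0)/a_0$. With any solution $f$ we associate the number
\begin{equation}\label{Om}
\Omega=(b_0-z)f_0+a_0f_1 .
\end{equation}
We need the following classical facts \cite{Akh,Te}. The operator $J_{\min}$ is
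essentially self-adjoint if $P(z)\notin\ell^2(\Z_+)$ for some non-real $z$. The
polynomials $P_n$ are then orthonormal with respect to the spectral measure
$d\Xi$ of $J$ at the first vector of the standard basis $e_0,e_1,\dots$. If
$\Im z>0$ and $f\in\ell^2(\Z_+)$ is a non-trivial solution of \e{Jy}, then
\begin{equation}\label{res}
\la R(z)e_n,e_m\ra=\la R(z)e_m,e_n\ra
=\int_\R\frac{P_n(\lambda)P_m(\lambda)}{\lambda-z}\,d\Xi(\lambda)
=\frac{P_n(z)f_m}{\Omega},\q n\le m .
\end{equation}
We write $d\Xi=\Xi'(\lambda)d\lambda+d\Xi_{\rm s}$ with $d\Xi_{\rm s}$
singular. For almost all $\lambda$, we have
$\pi\Xi'(\lambda)=\Im\la R(\lambda+i0)e_0,e_0\ra$.

\subsection{Critical case}

This paper deals with coefficients given, for large $n$, by
\begin{equation}\label{ab}
a_n=n^\sigma(1+\alpha n^{-1}+\xi_n),\qquad
b_n=2\gamma n^\sigma(1+\beta n^{-1}+\zeta_n),\qquad |\gamma|=1 .
\end{equation}
Here $\sigma>0$, $\alpha,\beta\in\R$, and $\xi_n,\zeta_n$ are small real
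remainders. Finitely many coefficients are arbitrary, and for these we put
$\xi_n=\zeta_n=0$. Conjugation by $(-1)^n$ and a change of the sign of the
operator reverse the sign of $\gamma$, so we always take $\gamma=1$. Set
\[
\tau=2\beta-2\alpha+\sigma .
\]
The Laguerre polynomials correspond to $\sigma=1$, $\tau=0$.

For $\sigma<1$, such operators were studied by Janas, Naboko and Sheronova
\cite{JNS} and by Naboko and Simonov \cite{NS}. Our starting point is Yafaev's
paper \cite{Y}, where $\sigma\le3/2$, $\tau\ne0$ if $\sigma>1$, and the
remainders are $O(n^{-2})$. According to its Theorem~2.11, the spectrum is
absolutely continuous on an interval $\cS$ and is discrete outside of
$\clos\cS$. This interval, given in \e{tab} below, is a half-line, the whole
line or the empty set. Jost solutions, asymptotics of $P_n$ and a formula for
$\Xi'$ are also found in \cite{Y}. Faster growth is treated in \cite{Y2}.

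The weakest restriction on the size of the remainders known to us is due to
\'Swiderski and Trojan \cite{ST1,ST2}; see also \cite{ST3}. For coefficients
\e{ab}, their results on $\ell^1$-type perturbations give the same spectral
picture provided
\begin{equation}\label{l1}
\sum_n n^\nu(|\xi_n|+|\zeta_n|)<\infty ,
\end{equation}
with $\nu$ from \e{tab}. These papers also cover $\tau=0$, $\sigma<2$. In
addition they allow periodic modulations and more general regular parts of the
coefficients, which we do not consider.

Our aim is to determine exactly how large the remainders may be. We replace
\e{l1} by a condition of $\ell^2$ type, and we show that no weaker restriction
on their size preserves the absolutely continuous spectrum.

\subsection{Slowly decaying perturbations}

The passage from $\ell^1$ to $\ell^2$ is well understood for Schr\"odinger
operators and bounded Jacobi matrices, owing to Christ and Kiselev \cite{CK1},
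Remling \cite{Re}, Deift and Killip \cite{DK}, and Killip and Simon \cite{KS}.
Mean square asymptotics of the polynomials in the bounded case were studied by
Damanik and Simon \cite{DS}. The nearest continuous analogue of our problem is
the perturbed Stark operator, treated by Killip \cite{Ki} and by Christ and
Kiselev \cite{CK2}. The optimal power rate of decay was found in \cite{CK2}.
Spaces of the type $\ell^p(L^1)$, similar to the one used below, also occur in
the work of Christ and Kiselev. Random perturbations of increasing coefficients
in a non-critical case were analyzed by Breuer \cite{Br}.

\subsection{Scheme of the approach}

Without \e{l1}, the Volterra equation of \cite{Y} is no longer controlled by
absolutely convergent sums. We proceed as follows.

A. A closed form of the Ansatz of \cite{Y} reduces \e{Jy} to an almost diagonal
system for the amplitudes $A_n$, $B_n$ of two waves. The terms linear in the
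remainders on its diagonal are included in the phase.

B. The ratio $B_n/A_n$ obeys a Riccati equation. For the solutions we need,
Green's identity bounds this ratio a priori up to the real axis. This gives an
estimate of the normalized $\ln A_n$ which is quadratic in the remainders and
grows only as $(\Im z)^{-1}$.

C. On the real axis the normalized amplitude has modulus at least $1$. The
minimum principle in a triangle then gives control of the boundary values. The
idea of combining a rough complex estimate with a one-sided real estimate in a
triangle comes from Killip \cite{Ki} and Denisov \cite{De}. Convergence almost
everywhere follows by the Rademacher--Menshov method.

D. For the converse we use random signs on blocks, in the spirit of
\cite{KLS,CK2}, and a bound of the Last--Simon type \cite{LS}. Since the
majorant has no regularity, oscillating terms are removed by integration over
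$\lambda$ rather than by summation over $n$.

The results are stated in Sect.~2. Steps A, B and C occupy Sect.~3, 4 and 5.
The polynomials are studied in Sect.~6. The spectral results, including step D,
are proved in Sect.~7.

\section{Main results}

\subsection{Assumptions}

Throughout the paper, either $0<\sigma\le3/2$ and $\tau$ is arbitrary, or
$3/2<\sigma<2$ and $\tau=0$. Define $\nu$, $\varkappa(z)^2$ and $\cS$ by the
table
\begin{equation}\label{tab}
\begin{array}{l|ccc}
 &\nu&\varkappa(z)^2&\cS\\ \hline
\sigma<1\ \text{ or }\ \tau=0&\sigma/2&z&(0,\infty)\\
\sigma=1&1/2&z-\tau&(\tau,\infty)\\
\sigma>1,\ \tau<0&1/2&-\tau&\R\\
\sigma>1,\ \tau>0&1/2&-\tau&\emptyset
\end{array}
\end{equation}
In all cases $0<\nu<1$ and $2\nu\le\sigma\le1+\nu$. Put
$\varsigma=1+\nu-\sigma$ and
\[
x_n=n^\varsigma\ \text{ if }\varsigma>0,\qquad
x_n=1+\ln n\ \text{ if }\varsigma=0 .
\]
With $C$ and $c$ denoting positive constants that may change from line to line,
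we have
\begin{equation}\label{x}
c\,n^{\nu-\sigma}\le x_{n+1}-x_n\le n^{\nu-\sigma}\le1 .
\end{equation}
Split the positive integers into the non-empty blocks
$I_j=\{n: j\le x_n<j+1\}$, $j\ge1$, and let $p_j=\min I_j$. For a sequence
$w=(w_n)$, set
\[
E_j(w)=\sum_{n\in I_j}n^\nu|w_n|,\qquad\text{and let}\q E_j=E_j(\xi)+E_j(\zeta).
\]
Our main assumption is
\begin{equation}\label{H2}
\sum_jE_j^2<\infty .
\end{equation}
It follows from \e{l1}. By \e{x} and the Schwarz inequality, it also follows
from
\[
\sum_nn^{\sigma+\nu}(\xi_n^2+\zeta_n^2)<\infty .
\]
Some statements need only the weaker condition
\begin{equation}\label{H0}
\lim_{j\to\infty}E_j=0,
\end{equation}
and for pointwise asymptotics on the spectrum we require
\begin{equation}\label{Hl}
\sum_jE_j^2\ln^2j<\infty .
\end{equation}

\subsection{Jost solutions}

Let $\Pi=\{z:\Im z\ge0,\ \varkappa(z)^2\ne0\}$. On $\Pi$ we choose
$\varkappa(z)$ in the closed first quadrant. The sequence
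$t_n(z)=zn^{-\sigma}-\tau n^{-1}$ satisfies $n^{2\nu}t_n(z)\to\varkappa(z)^2$.
For $z$ in a compact set $K\subset\Pi$ and large $n$, define $\theta_n(z)$ and
$k_n(z)$ by
\begin{equation}\label{th}
\begin{gathered}
2-2\cos\theta_n=t_n,\qquad \theta_n=\varkappa n^{-\nu}(1+o(1)),\\
k_n=n^\sigma\sin\theta_n=\varkappa n^{\sigma-\nu}(1+o(1)).
\end{gathered}
\end{equation}
The root $k_n^{1/2}$ is the principal one. With a sufficiently large $N$
depending on $K$, put
\begin{equation}\label{phi}
\varphi_n(z)=\sum_{m=N}^{n-1}\Big(\theta_m(z)+
\frac{\xi_m\cos\theta_m(z)-\zeta_m}{\sin\theta_m(z)}\Big).
\end{equation}
The series of the second terms converges under \e{l1}, but it may diverge under
\e{H2}. The phases are real on $\cS$. Below, $\Lambda$ always denotes a compact
subinterval of $\cS$.

\begin{theorem}\label{TJ}
Assume \e{H2}.

$1^0$ For $z\in K\setminus\cS$, equation \e{Jy} has a solution $f_n(z)$,
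analytic in the interior of $K$, such that
\begin{equation}\label{jost}
f_n(z)=(-1)^nk_n(z)^{-1/2}e^{i\varphi_n(z)}(1+o(1)),\q n\to\infty,
\end{equation}
uniformly on compact subsets of $K\setminus\cS$.

$2^0$ The limits $f_n(\lambda+i0)$ exist for almost all $\lambda\in\cS$. They
satisfy \e{jost}, where the term $o(1)$ tends to zero in Lebesgue measure on
every $\Lambda$.

$3^0$ Under assumption \e{Hl}, this term tends to zero for almost all
$\lambda\in\cS$.
\end{theorem}

In $2^0$ and $3^0$, one takes for $K$ a neighbourhood of $\Lambda$ in $\Pi$.
The Jost function $\Omega(z)$ is defined by \e{Om} for this solution, and
$\eta(\lambda)=\arg\Omega(\lambda+i0)$. A change of $N$ multiplies $f_n$ and
$\Omega$ by a common factor that is unimodular on $\cS$. Hence it affects
neither $|\Omega(\lambda+i0)|$ nor $\varphi_n(\lambda)-\eta(\lambda)$ modulo
$2\pi$.

\subsection{Asymptotics of the polynomials}

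\begin{theorem}\label{TP}
Assume \e{H2}. For $z\in K\setminus\cS$,
\begin{equation}\label{Pz}
P_n(z)=(-1)^nk_n(z)^{-1/2}e^{-i\varphi_n(z)}\big(\tfrac i2\Omega(z)+o(1)\big).
\end{equation}
For every $\Lambda$,
\begin{equation}\label{Pl}
(-1)^n\big(\pi k_n(\lambda)\Xi'(\lambda)\big)^{1/2}P_n(\lambda)
-\sin\big(\varphi_n(\lambda)-\eta(\lambda)\big)\to0
\end{equation}
in $L^2(\Lambda;d\lambda)$, and $\int_\Lambda k_nP_n^2\,d\Xi_{\rm s}\to0$. Under
assumption \e{Hl}, relation \e{Pl} also holds almost everywhere.
\end{theorem}

We do not know whether \e{H2} alone implies convergence almost everywhere.

\subsection{Spectral results}

Let $\Sigma_{\rm ess}$ and $\Sigma_{\rm ac}$ be the essential and the
absolutely continuous spectra of $J$. The next two theorems form the principal
result of the paper.

\begin{theorem}\label{TS}
$1^0$ Under assumption \e{H0}, the operator $J_{\min}$ is essentially
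self-adjoint and $\Sigma_{\rm ess}=\clos\cS$.

$2^0$ Under assumption \e{H2}, we have $\Sigma_{\rm ac}=\clos\cS$. Moreover,
\begin{equation}\label{wt}
\Xi'(\lambda)=\pi^{-1}|\Omega(\lambda+i0)|^{-2}>0
\q\text{for almost all }\lambda\in\cS,
\end{equation}
and $\ln\Xi'\in L^1(\Lambda)$ for every $\Lambda$.
\end{theorem}

\begin{theorem}\label{TC}
Let $\cS\ne\emptyset$, and let $w_n\ge0$ be any sequence with
$\sum_jE_j(w)^2=\infty$. Then there are remainders $\xi_n=0$,
$|\zeta_n|\le w_n$ for which $J_{\min}$ is essentially self-adjoint,
$\Sigma_{\rm ess}=\clos\cS$ and $\Sigma_{\rm ac}=\emptyset$.
\end{theorem}

Call a sequence $w_n\ge0$ \emph{admissible} if all remainders
$\xi_n,\zeta_n=O(w_n)$ give an essentially self-adjoint operator with
$\Sigma_{\rm ac}=\clos\cS$.

\begin{corollary}\label{CC}
Let $\cS\ne\emptyset$. A sequence $w$ is admissible if and only if
$\sum_jE_j(w)^2<\infty$. In particular, $n^{-r}$ is admissible if and only if
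\[
r>r_*:=\frac{1+\sigma+\nu}2=
\begin{cases}
1/2+3\sigma/4&\text{if }\sigma\le1\text{ or }\tau=0,\\
3/4+\sigma/2&\text{if }\sigma>1,\ \tau<0 .
\end{cases}
\]
For such $r$, remainders $O(n^{-r})$ also satisfy \e{Hl}.
\end{corollary}

Indeed, for $w_n=n^{-r}$ the number $E_j(w)$ has the exact order
$j^{(\sigma-r)/\varsigma}$ if $\varsigma>0$ and $e^{(\sigma-r)j}$ if
$\varsigma=0$, while $r_*=\sigma+\varsigma/2$.

For comparison, $r=2$ in \cite{Y}, and \e{l1} means
$r>1+\nu=r_*+\varsigma/2$. Thus the Laguerre coefficients may be changed by
$O(n^{-p})$ with $p=1$ in \cite{Y}, with $p>1/2$ under \e{l1}, and with $p>1/4$
here. If $\sigma=3/2$ and $\tau<0$, then $n^{-3/2}(\ln n)^{-p}$ is admissible
exactly for $p>1/2$, whereas \e{l1} requires $p>1$. It is remarked in
\cite[Sect.~1.4]{Y} that remainders $O(n^{-r})$ with any $r>1$ can be handled.
Corollary~\ref{CC} shows that for $\sigma>2/3$ this requires some assumption
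besides the bound on their size.

Under \e{l1}, there is no singular spectrum in $\cS$. This part of the earlier
results does not extend to \e{H2}, as an example of the Wigner--von Neumann
type shows.

\begin{proposition}\label{PE}
For every $\lambda\in\cS$, there are remainders $\xi_n=0$,
$\zeta_n=O(n^{-1-\nu})$ with $E_j=O(j^{-1})$ such that $\lambda$ is an
eigenvalue of $J$.
\end{proposition}

For remainders $O(n^{-r})$ and $\cS\neq\emptyset$, the picture is therefore as
follows:
\[
\begin{array}{rcl}
r>1+\nu&\Longrightarrow&\text{no singular spectrum in $\cS$ (see \cite{ST2})},\\
r_*<r\le1+\nu&\Longrightarrow&\Sigma_{\rm ac}=\clos\cS,
\text{ embedded eigenvalues may occur},\\
r\le r_*&\Longrightarrow&\Sigma_{\rm ac}\text{ may be empty}.
\end{array}
\]

\section{Ansatz}

From now on we assume \e{H0} and fix a compact set $K\subset\Pi$. We take
$n\ge N$ and increase $N$ when necessary. Put
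\[
\delta_n=n^{\nu-2}+n^{-1-\nu},\qquad
\epsilon_n=\delta_n+n^\nu(|\xi_{n-1}|+|\xi_n|+|\zeta_n|).
\]
Then $\sum\delta_n\ln^2n<\infty$ and $\epsilon_n\to0$.

\subsection{Phases}

The function $\varkappa$ extends analytically to a small complex neighbourhood
$\cU$ of $K$. There we set
\[
\theta_n=2\arcsin\Big(\tfrac12\varkappa n^{-\nu}
\big(n^{2\nu}t_n/\varkappa^2\big)^{1/2}\Big).
\]
All $O$-estimates of this section are uniform in $z\in\cU$. The last formula is
also analytic in the complex variable $n$ for $|\arg n|<1$ and large $|n|$, and
\e{th} holds in this sector. Put $\omega_n=(k_{n+1}/k_n)^{1/2}$. Cauchy's
estimates in $n$, applied to $t_n$ and to $\ln(n^{\nu-\sigma}k_n)$, give
\begin{equation}\label{om}
\omega_n=1+O(n^{-1}),\q\omega_n-\omega_{n-1}=O(n^{-2}),\q
t_n-t_{n-1}=O(n^{-1-2\nu}).
\end{equation}

Let $K_1=\{z\in K:\Re z\in\clos\cS\}$ and $K_2=K\setminus K_1$. By \e{tab},
$\Re\varkappa\ge|\varkappa|/\sqrt2$ on $K_1$ and
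$\Im\varkappa\ge|\varkappa|/\sqrt2$ on $K_2$.

\begin{lemma}\label{Lmu}
Put $\mu(z)=c\Im z$ on $K_1$ and $\mu(z)=c$ on $K_2$, with a small $c>0$. Then
\begin{equation}\label{mu}
|e^{2i\theta_n(z)}|\le e^{-\mu(z)(x_{n+1}-x_n)},\q z\in K .
\end{equation}
\end{lemma}

\begin{proof}
The imaginary part of the first equation in \e{th} reads
\begin{equation}\label{imth}
2\sin(\Re\theta_n)\sinh(\Im\theta_n)=n^{-\sigma}\Im z .
\end{equation}
On $K_1$, the number $\Re\theta_n$ is positive and of order $n^{-\nu}$, so that
$\Im\theta_n\ge cn^{\nu-\sigma}\Im z$. On $K_2$, we have
$\Im\theta_n\ge cn^{-\nu}\ge cn^{\nu-\sigma}$. It remains to use \e{x}.
\end{proof}

\subsection{A first order system}

Put $u_n=(-1)^nF_n$ and $q_n=b_n-a_n-a_{n-1}$. By \e{ab},
\begin{equation}\label{qn}
q_n=\tau n^{\sigma-1}+n^\sigma(2\zeta_n-\xi_n)-(n-1)^\sigma\xi_{n-1}
+O(n^{\sigma-2}).
\end{equation}
Equation \e{Jy} is equivalent to the system
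\begin{equation}\label{sys}
y_{n+1}=y_n+(q_n-z)u_n,\qquad u_{n+1}=u_n+a_n^{-1}y_{n+1},\q n\ge0 .
\end{equation}
Here $y_n=a_{n-1}(u_n-u_{n-1})$ for $n\ge1$, and $-y_0$ is the number \e{Om}
associated with $F$. The matrix taking $(u_n,y_n)^\top$ to
$(u_{n+1},y_{n+1})^\top$ is $S_n=M_+(a_n^{-1})M_-(q_n-z)$, where
\[
M_+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
M_-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
System \e{sys} implies Green's identity
\begin{equation}\label{Gr}
W_n-W_{n+1}=\Im z\,|u_n|^2,\qquad W_n:=\Im(y_n\bar u_n).
\end{equation}

Our Ansatz consists of the two sequences
$k_n^{-1/2}\exp(\pm i\sum_{m=N}^{n-1}\theta_m)$. They are exact solutions of a
system of the same form with nearby coefficients. Namely, set
\[
\hat a_n=n^\sigma\omega_n,\q
h_n=\hat a_{n-1}(1-\omega_{n-1}\cos\theta_{n-1}),\q
\hat q_n=n^\sigma(\cos\theta_n-\omega_n)-h_n
\]
and $m_n^\pm=h_n\pm ik_n$. Then
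\begin{equation}\label{mpm}
m_{n+1}^\pm=\hat a_n(1-\omega_ne^{\mp i\theta_n}),\qquad
m_n^\pm+\hat q_n=n^\sigma(e^{\pm i\theta_n}-\omega_n).
\end{equation}
In terms of the matrices
\[
Q_n=k_n^{-1/2}\begin{pmatrix}1&1\\m_n^+&m_n^-\end{pmatrix},\qquad
D_n=\diag(e^{i\theta_n},e^{-i\theta_n}),
\]
these two identities give
\begin{equation}\label{exact}
M_+(\hat a_n^{-1})M_-(\hat q_n)Q_n=Q_{n+1}D_n .
\end{equation}
Note that $\det Q_n=-2i$. Since $\cos\theta_n=1-t_n/2$, estimates \e{om} show
that $h_n=n^\sigma(1-\omega_n+t_n/2)+O(n^{\sigma-\nu}\delta_n)$. Therefore
\begin{equation}\label{hq}
\hat q_n=\tau n^{\sigma-1}-z+O(n^{\sigma-\nu}\delta_n),\qquad
m_n^\pm=n^{\sigma-\nu}(\pm i\varkappa+o(1)).
\end{equation}

\subsection{Amplitudes}

The amplitudes of a solution are defined by
$Z_n=(A_n,B_n)^\top=Q_n^{-1}(u_n,y_n)^\top$, that is,
\begin{equation}\label{AB}
A_n=\frac{y_n-m_n^-u_n}{2ik_n^{1/2}},\qquad
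B_n=\frac{m_n^+u_n-y_n}{2ik_n^{1/2}},\qquad k_n^{1/2}u_n=A_n+B_n .
\end{equation}
They satisfy the equation
\begin{equation}\label{Z}
Z_{n+1}=T_nZ_n,\qquad T_n=Q_{n+1}^{-1}S_nQ_n,\qquad\det T_n=1 .
\end{equation}
If $z\in\cS$, then $k_n>0$, the matrix $S_n$ is real and the columns of $Q_n$
are complex conjugate. Hence $T_n\in SU(1,1)$, real solutions have
$B_n=\bar A_n$, and
\begin{equation}\label{WAB}
W_n=|A_n|^2-|B_n|^2\q\text{does not depend on }n\qquad(z\in\cS).
\end{equation}

It is convenient to modify the phases \e{phi} by a term tending to zero:
\[
\psi_n=\varphi_n-\frac{\xi_{n-1}}{2\sin\theta_{n-1}},\qquad
\vartheta_n=\psi_{n+1}-\psi_n=\theta_n+O(\epsilon_n).
\]

\begin{proposition}\label{PT}
The entries of $T_n$ satisfy
\begin{equation}\label{T}
\begin{gathered}
T_n^{11}=e^{i\vartheta_n}+O(\delta_n+\epsilon_n^2),\qquad
T_n^{22}=e^{-i\vartheta_n}+O(\delta_n+\epsilon_n^2),\\
T_n^{12}=O(\epsilon_n),\qquad T_n^{21}=O(\epsilon_n).
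\end{gathered}
\end{equation}
If all $\xi_n=0$, then
\begin{equation}\label{T0}
T_n=D_n\Big(I-\frac{i\zeta_n}{\sin\theta_n}
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big)+O(\delta_n).
\end{equation}
\end{proposition}

\begin{proof}
By \e{exact},
\[
T_n=\big(Q_{n+1}^{-1}M_+(a_n^{-1}-\hat a_n^{-1})Q_{n+1}\big)\,D_n\,
\big(Q_n^{-1}M_-(q_n-z-\hat q_n)Q_n\big).
\]
Multiplying out the two brackets, we get
\begin{equation}\label{Tf}
T_n=\Big(I+ic_n^+\begin{pmatrix}1&m_{n+1}^-/m_{n+1}^+\\
-m_{n+1}^+/m_{n+1}^-&-1\end{pmatrix}\Big)D_n
\Big(I-ic_n^-\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big),
\end{equation}
where $m_{n+1}^-/m_{n+1}^+\to-1$ and
\[
c_n^-=\frac{q_n-z-\hat q_n}{2k_n},\qquad
c_n^+=(a_n^{-1}-\hat a_n^{-1})\frac{m_{n+1}^+m_{n+1}^-}{2k_{n+1}} .
\]
According to \e{qn} and \e{hq},
\[
c_n^-=\frac{2\zeta_n-\xi_n}{2\sin\theta_n}
-\frac{\xi_{n-1}}{2\omega_{n-1}^2\sin\theta_{n-1}}+O(\delta_n).
\]
Omitting $\omega_{n-1}^2$ here produces an error
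$O(\epsilon_n/n)=O(\epsilon_n^2+\delta_n)$. Next, \e{mpm} and \e{om} give
\[
\frac{m_{n+1}^+m_{n+1}^-}{2k_{n+1}}
=n^\sigma\frac{(1-\omega_n)^2+\omega_nt_n}{2\sin\theta_n}
=n^\sigma\Big(\frac{1-\cos\theta_n}{\sin\theta_n}+O(\delta_n)\Big).
\]
Since $n^\sigma(a_n^{-1}-\hat a_n^{-1})=-\xi_n+O(n^{-1}+\xi_n^2)$, it follows
that
\[
c_n^+=-\xi_n\frac{1-\cos\theta_n}{\sin\theta_n}+O(\delta_n+\xi_n^2).
\]
Thus $c_n^\pm=O(\epsilon_n)$ and
$\theta_n+c_n^+-c_n^-=\vartheta_n+O(\delta_n+\epsilon_n^2)$. Both assertions
now follow from \e{Tf}.
\end{proof}

\section{Difference and Riccati equations}

\subsection{Sums over blocks}

Put $\Delta_j=\sum_{n\in I_j}\delta_n$. Then
\begin{equation}\label{eps}
\sum_{n\in I_j}\epsilon_n\le\Delta_j+C(E_{j-1}+E_j)\to0 .
\end{equation}
For $n\le L\le\infty$, set
\[
\cE(n,L)=\sum_{n\le m<L}\delta_m+
\sum_j\Big(\sum_{m\in I_j,\ n\le m<L}\epsilon_m\Big)^2 .
\]
Under \e{H2}, the numbers $\cE(n,\infty)$ are finite and tend to zero.

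\begin{lemma}\label{LS}
For every $\mu>0$,
\begin{equation}\label{S1}
\lim_{n\to\infty}\sum_m\epsilon_me^{-\mu|x_m-x_n|}=0,\qquad
\sum_{l=m}^{n-1}\epsilon_l\le\mu(x_n-x_m)+C(\mu)\q(m\le n).
\end{equation}
If $0<\mu\le\mu_0$, then
\begin{equation}\label{S2}
\sum_{n\le l\le m<L}\epsilon_l\epsilon_me^{-\mu(x_m-x_l)}
\le C(\mu_0)\mu^{-1}\cE(n,L).
\end{equation}
\end{lemma}

\begin{proof}
Group the terms by blocks, noting that $|x_m-x_l|\ge|j-j'|-1$ for $m\in I_j$,
$l\in I_{j'}$. By \e{eps}, the first sum is bounded by the convolution of a
sequence tending to zero with a summable one. The second estimate follows from
\e{eps} because $[m,n)$ meets at most $x_n-x_m+2$ blocks. Finally, \e{S2} is
Young's inequality for the kernel $e^{-\mu(|j|-1)}$, whose $\ell^1$-norm is at
most $C(\mu_0)\mu^{-1}$.
\end{proof}

\subsection{An a priori estimate}

\begin{lemma}\label{LA}
Let $z\in K_1$. For any solution of \e{sys}, we have $|B_n|\le5|A_n|$ if
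$W_n\ge0$, and $|A_n|\le5|B_n|$ if $W_n\le0$.
\end{lemma}

\begin{proof}
By \e{hq}, $\pm\Im m_n^\pm\ge|k_n|/2$ on $K_1$. If $W_n\ge0$, then
\[
\Im\big((y_n-m_n^-u_n)\bar u_n\big)\ge|k_n||u_n|^2/2 .
\]
In view of \e{AB}, this gives $|A_n+B_n|=|k_n|^{1/2}|u_n|\le4|A_n|$. If
$W_n\le0$, the same argument applies to $m_n^+u_n-y_n$.
\end{proof}

\subsection{Riccati equation}

For a finite $L\ge N$, let $Z_n^{(L)}$ be the solution of \e{Z} with
\[
Z_L^{(L)}=(e^{i\psi_L},0)^\top .
\]
It is analytic in $z\in\cU$. Quantities related to this solution carry the
superscript $(L)$.

\begin{proposition}\label{PR}
For $z\in K$ and $N\le n\le L$, we have $A_n^{(L)}=\exp(i\psi_n+G_n^{(L)})$,
where $G_n^{(L)}$ is continuous on $K$ and analytic in its interior. The ratio
$s_n^{(L)}=B_n^{(L)}/A_n^{(L)}$ obeys
\begin{equation}\label{s}
|s_n^{(L)}|\le5,\qquad
|s_n^{(L)}|\le C\sum_{n\le m<L}\epsilon_me^{-\mu(z)(x_m-x_n)} .
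\end{equation}
Moreover, $|G_n^{(L)}-G_{n+1}^{(L)}|\le C\epsilon_n$ for $n<L$, and
\begin{equation}\label{G}
|G_n^{(L)}(z)|\le C\mu(z)^{-1}\cE(n,L),\q z\in K\setminus\cS .
\end{equation}
The constants do not depend on $n$, $L$ and $z$.
\end{proposition}

\begin{proof}
We omit the superscript. Suppose that $A_{n+1}\ne0$ and $|s_{n+1}|\le5$.
Inverting $T_n$ and using \e{T}, we find that
\begin{equation}\label{R1}
A_n/A_{n+1}=T_n^{22}-T_n^{12}s_{n+1}
=e^{-i\vartheta_n}\big(1+O(\delta_n+\epsilon_n^2+\epsilon_n|s_{n+1}|)\big)\ne0
\end{equation}
and
\begin{equation}\label{R2}
s_n=\frac{T_n^{11}s_{n+1}-T_n^{21}}{T_n^{22}-T_n^{12}s_{n+1}}
=e^{2i\theta_n}s_{n+1}+O(\epsilon_n).
\end{equation}
We prove \e{s} by downward induction, starting from $s_L=0$. If $|s_m|\le5$ for
$n<m\le L$, then iteration of \e{R2} together with \e{mu} gives the second
estimate in \e{s}.

For $z\in K_2$, this estimate implies the first one if $N$ is large, by \e{S1}.
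For $z\in K_1$, we have $W_L=|u_L|^2\Im m_L^+>0$, so that by \e{Gr}
\begin{equation}\label{Wp}
W_n\ge W_L>0,\q n\le L .
\end{equation}
The first estimate now follows from Lemma~\ref{LA}.

Put $G_L=0$, and let $G_n-G_{n+1}$ be the principal logarithm of the last
bracket in \e{R1}. This difference is $O(\epsilon_n)$. Summing the differences
and using \e{s} and \e{S2}, we obtain \e{G}.
\end{proof}

\section{Jost solutions}

\subsection{Regular points}

\begin{proposition}\label{PJ}
Let $z\in K\setminus\cS$. Equation \e{Z} has a solution such that $A_n\neq0$,
\begin{equation}\label{dec}
s_n:=B_n/A_n\to0,\qquad|A_n|\le C|A_m|e^{-c(x_n-x_m)}\q(n\ge m\ge N),
\end{equation}
with constants depending on $z$. Under \e{H2}, the limit
$Z_n^{(\infty)}=\lim_{L\to\infty}Z_n^{(L)}$ exists and is such a solution. It
is analytic in the interior of $K$ and satisfies \e{s}, \e{G} with $L=\infty$.
\end{proposition}

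\begin{proof}
Choose a sequence $L\to\infty$ along which $s_n^{(L)}$ and
$G_n^{(L)}-G_N^{(L)}$ converge for every $n$. The limit of
$Z_n^{(L)}/A_N^{(L)}$ is a solution satisfying \e{s} with $L=\infty$, and for it
$A_{n+1}/A_n=\exp(i\theta_n+O(\epsilon_n))$. So \e{dec} follows from \e{mu} and
\e{S1}.

Under \e{H2}, the numbers $G_N^{(L)}$ are bounded by \e{G}. Hence every
sequence $L\to\infty$ has a subsequence along which all $s_n^{(L)}$ and
$G_n^{(L)}$ converge. The corresponding limit of $Z_n^{(L)}$ satisfies \e{s},
\e{G} and \e{dec}; in particular, $A_ne^{-i\psi_n}\to1$. The determinant of two
such solutions does not depend on $n$ and tends to zero. So they are
proportional and, having the same asymptotics, equal. Thus $Z_n^{(L)}$
converges. The limit is analytic by Vitali's theorem.
\end{proof}

Under \e{H2}, we define the Jost solution by
\[
f_n=(-1)^nk_n^{-1/2}\big(A_n^{(\infty)}+B_n^{(\infty)}\big),\q n\ge N,
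\]
and extend it to all $n\ge0$ by \e{Jy}. Since $\mu(z)$ is bounded below on
compact subsets of $K\setminus\cS$, estimates \e{s}, \e{G} and \e{S1} prove
part $1^0$ of Theorem~\ref{TJ}.

\subsection{Boundary values}\label{tri}

Let $\Lambda\subset(\lambda_1,\lambda_2)$, where
$[\lambda_1,\lambda_2]\subset\cS$. Whenever $\Lambda$ is given, we take for $K$
the closed triangle in the upper half-plane with the base
$[\lambda_1,\lambda_2]$ and base angles $\pi/4$. Then $K=K_1$ and
$\mu(z)=c\Im z$. Put
\[
\Psi(z)=\frac i{z-\lambda_1}+\frac i{z-\lambda_2},\qquad
\Re\Psi(z)=\frac{\Im z}{|z-\lambda_1|^2}+\frac{\Im z}{|z-\lambda_2|^2}.
\]

\begin{lemma}\label{LM}
Let $v$ be continuous on $K$ and superharmonic in its interior. Suppose that
$v\ge0$ on the base and $v(z)\ge-M/\Im z$ for $\Im z>0$, where $M\geq 0$. Then
$v\ge-2M\Re\Psi$ in the interior of $K$.
\end{lemma}

\begin{proof}
We have $\Re\Psi\ge0$, and $\Re\Psi(z)\ge(2\Im z)^{-1}$ on the lateral sides.
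Therefore the lower limit of $v+2M\Re\Psi$ is non-negative at every boundary
point, including $\lambda_1$ and $\lambda_2$. The minimum principle applies.
\end{proof}

We use standard facts about a bounded analytic function $g\not\equiv0$ in the
interior of $K$ (see \cite{Du}). It has non-tangential limits almost everywhere
on the boundary. Its value at an interior point $z_0$ is the integral of these
limits against the harmonic measure at $z_0$, and $\ln|g|$ is integrable with
respect to this measure. On $\Lambda$, the density of the harmonic measure is
bounded below by a positive constant.

In the rest of this section we assume \e{H2}. Put
\[
Y_n^{(L)}=\big(A_n^{(L)}e^{-i\psi_n},\,B_n^{(L)}e^{i\psi_n}\big)^\top,\qquad
\mathbf e=(1,0)^\top .
\]

\begin{proposition}\label{PB}
The limits $Z_n^{(\infty)}(\lambda+i0)$ exist for almost all
$\lambda\in\Lambda$. For $N\le n<L\le\infty$,
\begin{equation}\label{key}
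\int_\Lambda\min\big\{1,|Y_n^{(L)}(\lambda+i0)-\mathbf e|^2\big\}\,d\lambda
\le C\cE(n,L).
\end{equation}
Moreover, for almost all $\lambda\in\Lambda$,
\begin{equation}\label{W1}
\Im\big(\overline{\Omega(\lambda+i0)}f_0(\lambda+i0)\big)=1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $L<\infty$. By \e{WAB}, on the base we have $W_n^{(L)}=1$,
and so $\Re G_n^{(L)}\ge0$. Lemma~\ref{LM} and \e{G} show that, with a constant
$C_1$ independent of $n$ and $L$, the function
\[
g=g_n^{(L)}=\exp\big(i\psi_n-C_1\cE(n,L)\Psi\big)\big/A_n^{(L)}
\]
satisfies $|g|\le1$ in the interior of $K$. At a fixed interior point $z_0$,
estimate \e{G} gives $|1-g(z_0)|\le C\cE(n,L)$. Both bounds pass to the limit
$L=\infty$. Since $\Re(1-g)\ge0$, for all $L\le\infty$ we obtain
\begin{equation}\label{g}
\int_\Lambda\Re\big(1-g(\lambda+i0)\big)d\lambda
\le C\Re(1-g(z_0))\le C\cE(n,L).
\end{equation}
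The bounded functions $g_N^{(\infty)}$ and $s_N^{(\infty)}$ have boundary values
almost everywhere, and those of $g_N^{(\infty)}$ are non-zero almost
everywhere. Hence $Z_N^{(\infty)}$ has finite boundary values almost everywhere
on $\Lambda$. By \e{sys}, the same is true for all $Z_n^{(\infty)}$ and $f_n$.

\emph{Step 2.} We claim that
\begin{equation}\label{Wge}
W_n^{(\infty)}(\lambda+i0)\ge1\q\text{for almost all }\lambda\in\Lambda .
\end{equation}
Let $N+2\le L<\infty$. By \e{Wp}, $W_N^{(L)}>0$ and $u_N^{(L)}\ne0$ on $K$.
Therefore
\[
\ln W_N^{(L)}=\ln\Im\big(y_N^{(L)}/u_N^{(L)}\big)+2\ln|u_N^{(L)}|
\]
is continuous on $K$ and superharmonic in its interior. It vanishes on the
base. By \e{sys} and \e{AB}, $A_N$ is a linear combination of $u_N$ and
$u_{N+1}$ with coefficients bounded on $K$. Thus \e{Gr}, \e{Wp} and \e{G} yield
\[
W_N^{(L)}\ge\Im z\,\big(|u_N^{(L)}|^2+|u_{N+1}^{(L)}|^2\big)
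\ge c\Im z\,|A_N^{(L)}|^2\ge e^{-C/\Im z}
\]
uniformly in $L$. By Lemma~\ref{LM}, $W_N^{(L)}\ge e^{-2C\Re\Psi}$. Let first
$L\to\infty$ and then $\Im z\to0$. Since $\Re\Psi=0$ on $\Lambda$, we get
\e{Wge} for $n=N$, and hence for all $n$ by \e{Gr}.

\emph{Step 3.} We now know that $|A_n^{(L)}|^2-|B_n^{(L)}|^2\ge1$ almost
everywhere on $\Lambda$ for all $L\le\infty$. On $\Lambda$ the function $\Psi$
is bounded and purely imaginary, and $|g|=|A_n^{(L)}|^{-1}$. Also
$1-|g|\le\Re(1-g)$ and $|1-g|^2\le2\Re(1-g)$. At points where
$\Re(1-g)\le1/2$, it follows that
\[
|B_n^{(L)}|^2\le|g|^{-2}-1\le C\Re(1-g)
\]
and
\[
|A_n^{(L)}e^{-i\psi_n}-1|^2=\big|g^{-1}e^{-C_1\cE(n,L)\Psi}-1\big|^2
\le C\Re(1-g)+C\cE(n,L)^2 .
\]
At the other points, the integrand in \e{key} is at most $2\Re(1-g)$. Since
$\cE(n,L)$ is bounded, \e{key} follows from \e{g}.

By \e{key}, $Y_n^{(\infty)}\to\mathbf e$ in measure. So the quantity \e{WAB}
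for this solution equals $1$ almost everywhere. By \e{Gr}, it coincides with
$W_0$. This is \e{W1} because $u_0=f_0$ and $y_0=-\Omega$.
\end{proof}

The convergence $Y_n^{(\infty)}\to\mathbf e$ in measure proves part $2^0$ of
Theorem~\ref{TJ}.

\subsection{Convergence almost everywhere}

Assume \e{Hl} and put $\cE_j=\cE(p_j,p_{j+1})$. Then
$\cE(p_j,p_{j'})=\sum_{j\le l<j'}\cE_l$. By \e{eps} and the inequality $j\le n$
for $n\in I_j$, we have $\sum\cE_j\ln^2j<\infty$.

For $\lambda\in\Lambda$ and $n\le L<\infty$, consider the matrix
\[
\Theta(n,L)=\diag(e^{-i\psi_n},e^{i\psi_n})\,T_n^{-1}\cdots T_{L-1}^{-1}\,
\diag(e^{i\psi_L},e^{-i\psi_L})\in SU(1,1)
\]
and put $\varrho(n,L)=\min\{1,\|\Theta(n,L)-I\|\}$. The first column of
$\Theta(n,L)$ is $Y_n^{(L)}$, so that
$\int_\Lambda\varrho(n,L)^2d\lambda\le C\cE(n,L)$ by \e{key}. Since
$\Theta(n,L)\Theta(L,L')=\Theta(n,L')$ and $e^x-1\le2x$ on $[0,1]$,
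\begin{equation}\label{sub}
\varrho(n_0,n_k)\le2\sum_{l=1}^k\varrho(n_{l-1},n_l),\q n_0\le\dots\le n_k .
\end{equation}

Let $N_m=p_{2^m}$. For $2^m\le j\le2^{m+1}$, the interval $[2^m,j)$ is a union
of at most $m+1$ disjoint dyadic subintervals of $[2^m,2^{m+1})$. By \e{sub}
and the Schwarz inequality,
\[
\max_{2^m\le j\le2^{m+1}}\varrho(N_m,p_j)^2\le4(m+1)\sum\varrho(p_l,p_{l'})^2,
\]
where the sum is over all dyadic subintervals $[l,l')$ with integer endpoints.
Each index belongs to $m+1$ of them. Thus the integral of the left-hand side
over $\Lambda$ is at most $C(m+1)^2\sum_{2^m\le j<2^{m+1}}\cE_j$, which is
summable in $m$. Hence this maximum tends to zero almost everywhere. Further,
$\varrho(n,n+1)\le C\epsilon_n$ by \e{T}. So \e{sub} and \e{eps} show that
$\max_{n\in I_j}\varrho(p_j,n)\to0$. Consequently,
\[
\max_{N_m\le n<N_{m+1}}\varrho(N_m,n)\to0\q\text{almost everywhere.}
\]

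Finally, $\sum_m\cE(N_m,\infty)\le C\sum_j\cE_j\ln j<\infty$, and so \e{key}
gives $Y_{N_m}^{(\infty)}\to\mathbf e$ almost everywhere. Since
$Y_n^{(\infty)}=\Theta(N_m,n)^{-1}Y_{N_m}^{(\infty)}$, the whole sequence
converges to $\mathbf e$ almost everywhere. This completes the proof of
Theorem~\ref{TJ}.

\section{Orthogonal polynomials}

Quantities related to the solution $P_n(z)$ are marked with a tilde. Thus
$\ti u_n=(-1)^nP_n$, $\ti u_0=1$ and $\ti y_0=0$. Unless stated otherwise, only
\e{H0} is assumed.

\subsection{Regular points}

Let $z\in K\setminus\cS$, let $f$ be the solution of \e{Jy} whose amplitudes
are given by Proposition~\ref{PJ}, and let $\Omega$ be the number \e{Om}. Since
$\det S_n=1$ and $\det Q_n=-2i$,
\begin{equation}\label{det}
u_n\ti y_n-y_n\ti u_n=\Omega,\qquad A_n\ti B_n-B_n\ti A_n=i\Omega/2 .
\end{equation}

\begin{lemma}\label{LP}
As $n\to\infty$, we have $A_n\ti A_n\to0$ and $A_n\ti B_n\to i\Omega/2$. If
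$\Im z>0$, then $f\in\ell^2(\Z_+)$, $\Omega\ne0$ and $P(z)\notin\ell^2(\Z_+)$.
\end{lemma}

\begin{proof}
By \e{det}, $\ti B_n=s_n\ti A_n+i\Omega/(2A_n)$. Substitute this into
$\ti A_{n+1}=T_n^{11}\ti A_n+T_n^{12}\ti B_n$ and use that
$T_n^{11}+T_n^{12}s_n=A_{n+1}/A_n$. This gives
\[
A_{n+1}\ti A_{n+1}=(A_{n+1}/A_n)^2A_n\ti A_n+O(\epsilon_n).
\]
Iterating and using \e{dec} and \e{S1}, we see that
\[
|A_n\ti A_n|\le Ce^{-cx_n}+C\sum_{m<n}\epsilon_me^{-c(x_n-x_m)}\to0 .
\]
The second limit follows from \e{det}.

Let $\Im z>0$. Since $|W_n|\le C|Z_n|^2\to0$, identity \e{Gr} gives
$\Im z\sum_n|f_n|^2=W_0=\Im(\bar\Omega f_0)$. So $f\in\ell^2(\Z_+)$ and
$\Omega\ne0$. Finally,
\begin{equation}\label{PA}
(-1)^nk_n^{1/2}A_nP_n=A_n(\ti A_n+\ti B_n)\to i\Omega/2 .
\end{equation}
Hence $|P_n|^2\ge cn^{\nu-\sigma}\ge cn^{-1}$ for large $n$.
\end{proof}

In particular, $J_{\min}$ is essentially self-adjoint, and \e{res} holds with
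this $f$. Relation \e{PA} is true for all $z\in K\setminus\cS$. Under \e{H2},
we have $A_n^{(\infty)}=e^{i\varphi_n}(1+o(1))$, and so \e{PA} proves \e{Pz}.

\subsection{Averages over the spectrum}

\begin{lemma}\label{LV}
For every $\Lambda$,
\begin{equation}\label{av}
\lim_{n\to\infty}\pi\int_\Lambda k_nP_n^2\,d\Xi=\frac{|\Lambda|}2,\qquad
\sup_{n\ge N}\int_\Lambda|\ti B_n|^2\,d\Xi<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \e{res} and Lemma~\ref{LP}, for every $z$ with $\Im z>0$,
\[
k_n(z)\la R(z)e_n,e_n\ra=\Omega^{-1}(\ti A_n+\ti B_n)A_n(1+s_n)\to i/2 .
\]
So the Nevanlinna functions $n^{\sigma-\nu}\la R(z)e_n,e_n\ra$ converge
pointwise to $i/(2\varkappa(z))$. Pointwise convergence of Nevanlinna functions
implies vague convergence of their representing measures. Therefore on $\cS$
the measures $n^{\sigma-\nu}P_n^2d\Xi$ converge vaguely to
$(2\pi\varkappa(\lambda))^{-1}d\lambda$. Together with \e{th}, this proves the
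first relation.

Put $v_n=a_{n-1}(e_n+e_{n-1})$. It follows from \e{res} and \e{det} that
\[
\int_\R\frac{\ti y_n(\lambda)^2}{\lambda-z}\,d\Xi(\lambda)=\la R(z)v_n,v_n\ra
=\Omega^{-1}\ti y_n(z)y_n(z)+a_{n-1}.
\]
By Lemma~\ref{LP}, $\ti y_n(z)y_n(z)=O(n^{\sigma-\nu})$. Taking imaginary parts
at $z=i$, we get $\int_\Lambda\ti y_n^2\,d\Xi\le Cn^{\sigma-\nu}$. It remains
to note that
$|\ti B_n|^2\le C(n^{\sigma-\nu}P_n^2+n^{\nu-\sigma}\ti y_n^2)$ on $\Lambda$,
by \e{AB}.
\end{proof}

Let $K$ be the triangle of Sect.~\ref{tri}. By \e{Gr}, $\ti W_n\le\ti W_0=0$ on
$K$. Lemma~\ref{LA} shows that $\ti B_n\ne0$ and that the ratio
\[
\ti s_n=\ti A_n/\ti B_n
\]
satisfies $|\ti s_n|\le5$ on $K$. On the base, $|\ti s_n|=1$.

\begin{lemma}\label{LR}
Let functions $H_n$ be analytic and uniformly bounded in a fixed neighbourhood
of $K$. For every measurable set $\cB\subset\Lambda$ and $l=1,2$,
\[
\lim_{n\to\infty}\int_\cB H_n(\lambda)\ti s_n(\lambda)^l\,d\lambda=0 .
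\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LP}, $\ti s_n(z)\to0$ if $\Im z>0$. If $\cB$ is an interval, we
replace it, by Cauchy's theorem, with the lateral sides of the triangle that
has the base $\cB$ and is similar to $K$. Dominated convergence then applies. A
general set can be approximated in measure by finite unions of intervals, and
the integrands are uniformly bounded.
\end{proof}

\subsection{Continuous spectrum}\label{cs}

Assume \e{H2}. In this subsection $f_n$, $\Omega$, $A_n$, $B_n$ are the
boundary values for the Jost solution, and all equalities hold almost
everywhere on $\Lambda$. By \e{W1}, $\Omega\ne0$. Formula \e{res} gives
\[
\pi\Xi'=\Im(f_0/\Omega)=|\Omega|^{-2},
\]
which is \e{wt}. The solution $\Im(\bar\Omega f_n)$ equals $1$ for $n=0$, and
its number \e{Om} is $\Im|\Omega|^2=0$. Hence $P_n=\Im(\bar\Omega f_n)$, and
the first term in \e{Pl} equals
\[
U_n=\Im\big(e^{-i\eta}(A_n+B_n)\big).
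\]
Put $V_n=\sin(\varphi_n-\eta)$. By Theorem~\ref{TJ}, $U_n-V_n\to0$ in measure,
and almost everywhere under \e{Hl}.

To pass to $L^2$, we compare norms, as in the classical Szeg\H{o} theory. We
have $2i\ti A_n=\bar\Omega A_n-\Omega\bar B_n$ and
$\ti B_n=\overline{\ti A_n}$. So \e{key} shows that
$\ti s_n+e^{2i(\varphi_n-\eta)}\to0$ in measure. By Lemma~\ref{LR},
$\int_\Lambda e^{2i(\varphi_n-\eta)}d\lambda\to0$, whence
$\int_\Lambda V_n^2d\lambda\to|\Lambda|/2$. By \e{av}, the sequence $U_n-V_n$
is bounded in $L^2(\Lambda)$, and therefore it tends to zero in $L^1(\Lambda)$.
Using \e{av} once more, we find that
\begin{multline*}
\int_\Lambda(U_n-V_n)^2d\lambda+\pi\int_\Lambda k_nP_n^2\,d\Xi_{\rm s}\\
=\pi\int_\Lambda k_nP_n^2\,d\Xi-\int_\Lambda V_n^2d\lambda
-2\int_\Lambda(U_n-V_n)V_n\,d\lambda\to0 .
\end{multline*}
This completes the proof of Theorem~\ref{TP}.

\section{Spectral results}

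\subsection{Essential spectrum}

Essential self-adjointness was established in Sect.~6.1. By the first relation
in \e{av}, every subinterval of $\cS$ has positive spectral measure. So
$\clos\cS\subset\Sigma_{\rm ess}$, and it remains to prove the opposite
inclusion for $\cS\ne\R$.

Let $F_n=(-1)^nu_n$ have finite support in $[N,\infty)$, and put
$u_n'=u_{n+1}-u_n$. Then, by \e{qn},
\[
\la JF,F\ra=\sum_na_n|u_n'|^2+\sum_nq_n|u_n|^2,\qquad
q_n=\tau n^{\sigma-1}+O(n^{\sigma-\nu}\epsilon_n).
\]
Averaging the inequality $|u_n|^2\le2|u_m|^2+2(m-n)\sum_{n\le l<m}|u_l'|^2$
over $n\le m<n+n^\nu$, we get
\[
|u_n|^2\le2\sum_{n\le m<n+n^\nu}\big(n^{-\nu}|u_m|^2+n^\nu|u_m'|^2\big).
\]
Here $0\le x_m-x_n\le n^{2\nu-\sigma}\le1$. So for a given $m$, the indices $n$
involved lie in at most two blocks. By \e{eps},
\[
\sum_nn^{\sigma-\nu}\epsilon_n|u_n|^2\le
o(1)\sum_{m\ge N}\big(m^{\sigma-2\nu}|u_m|^2+m^\sigma|u_m'|^2\big),
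\]
where $o(1)$ tends to zero as $N\to\infty$ and does not depend on $F$. For
large $N$, it follows that
\[
\la JF,F\ra\ge\inf_{n\ge N}\big(\tau n^{\sigma-1}-o(1)n^{\sigma-2\nu}\big)\|F\|^2 .
\]
As $N\to\infty$, this infimum tends to $\inf\cS$ in the first two cases of
\e{tab}, and to $+\infty$ in the last one. Removing the first $N$ rows and
columns of the matrix changes neither essential self-adjointness nor the
essential spectrum. This proves part $1^0$ of Theorem~\ref{TS}.

\subsection{Absolutely continuous spectrum}

Assume \e{H2}. Formula \e{wt} was obtained in Sect.~\ref{cs}. Together with
part $1^0$, it gives $\Sigma_{\rm ac}=\clos\cS$. In the notation of the proof
of Proposition~\ref{PB}, almost everywhere on $\Lambda$ we have
$|\Omega|\le C|Z_N^{(\infty)}|\le C|g_N^{(\infty)}|^{-1}$. Hence
\[
2\ln|g_N^{(\infty)}|-C\le\ln\Xi'\le\Xi' .
\]
Both bounds belong to $L^1(\Lambda)$. Theorem~\ref{TS} is proved.

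\subsection{Purely singular spectrum}

Here we prove Theorem~\ref{TC}.

\emph{Step 1. Choice of the remainders.} Put $E_j'=\min\{1,E_j(w)\}$. The
numbers
\[
E_j'\Big(1+\sum_{l\le j}(E_l')^2\Big)^{-1/2}
\]
tend to zero, and the series of their squares diverges by the Abel--Dini
theorem. Multiplying $w$ on each block by a factor from $[0,1]$, we may
therefore suppose that $E_j(w)\to0$ and $\sum E_j(w)^2=\infty$. We take
$\xi_n=0$ and $|\zeta_n|=w_n$, so that $E_j=E_j(w)$ and \e{H0} holds. By part
$1^0$ of Theorem~\ref{TS}, it suffices to choose the signs of $\zeta_n$, for
large $n$, so that $\Xi'=0$ almost everywhere on $\cS$.

For $p_j\le n\le p_{j+1}$, put $\theta_{j,n}=\sum_{m=p_j}^{n-1}\theta_m$. Given
numbers $\hat\zeta_n=\pm w_n$, set
\[
X_j(z)=i\sum_{n\in I_j}\hat\zeta_n\frac{e^{2i\theta_{j,n}(z)}}{\sin\theta_n(z)} .
\]
Fix $\lambda_0\in\cS$. On each block with large $j$, let $\hat\zeta_n$ have
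either the signs of $\cos2\theta_{j,n}(\lambda_0)$ or those of
$\sin2\theta_{j,n}(\lambda_0)$. Since $|\cos x|+|\sin x|\ge1$, one of these two
choices gives
\begin{equation}\label{X0}
|X_j(\lambda_0)|\ge cE_j .
\end{equation}
Put $\zeta_n=\mathsf r_j\hat\zeta_n$ for $n\in I_j$, where $\mathsf r_j=\pm1$
are independent random signs with mean zero.

\emph{Step 2. Passage through a block.} Take $\Lambda\ni\lambda_0$, the
corresponding triangle $K$ and its small connected neighbourhood $\cU$. We
consider $j\ge j_0$ with a large $j_0$. The constants of this step do not
depend on the signs. By \e{imth}, $|\Im\theta_n|\le Cn^{\nu-\sigma}$ in $\cU$.
So $\Im\theta_{j,n}$ is bounded there, by \e{x}. In terms of
$D_{j,n}=\diag(e^{i\theta_{j,n}},e^{-i\theta_{j,n}})$, formula \e{T0} reads
\[
D_{j,n+1}^{-1}T_nD_{j,n}=I-\frac{i\zeta_n}{\sin\theta_n}
\begin{pmatrix}1&e^{-2i\theta_{j,n}}\\-e^{2i\theta_{j,n}}&-1\end{pmatrix}
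+O(\delta_n),\q n\in I_j .
\]
The product of these matrices over the block differs by $O(E_j^2+\Delta_j)$
from $I$ plus the sum of the terms linear in $\zeta_n$. Hence the entries of
$\mathbf T_j=T_{p_{j+1}-1}\cdots T_{p_j}$ satisfy, in $\cU$,
\[
\chi_j:=\mathbf T_j^{21}/\mathbf T_j^{22}=\mathsf r_jX_j+\hat X_j,\qquad
|X_j|\le CE_j,\q|\hat X_j|\le C(E_j^2+\Delta_j),
\]
with analytic $X_j$ and $\hat X_j$. Further,
$\ti B_{p_{j+1}}=\mathbf T_j^{22}(1+\chi_j\ti s_{p_j})\ti B_{p_j}$. On $\Lambda$
we have $\mathbf T_j\in SU(1,1)$, so that
$|\mathbf T_j^{22}|^{-2}=1-|\chi_j|^2$. Expanding the logarithms, we obtain on
$\Lambda$
\begin{multline}\label{inc}
\ln|\ti B_{p_{j+1}}|-\ln|\ti B_{p_j}|
=\tfrac12|X_j|^2+\mathsf r_j\Re(X_j\ti s_{p_j})\\
+\Re\big(\hat X_j\ti s_{p_j}-\tfrac12X_j^2\ti s_{p_j}^2\big)+O(E_j^3+\Delta_j).
\end{multline}

\emph{Step 3. Choice of the signs.} Put
\[
\Gamma_l=\sum_{j_0\le j<l}E_j^2\to\infty,\qquad
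\mathcal M_l(\lambda)=\sum_{j_0\le j<l}\mathsf r_j\Re(X_j\ti s_{p_j}).
\]
The function $X_j$ is not random, and $\ti s_{p_j}$ depends only on the signs
$\mathsf r_{j'}$ with $j'<j$. So the terms of $\mathcal M_l$ are orthogonal
random variables, and
$\mathbb E\int_\Lambda\mathcal M_l^2d\lambda\le C\Gamma_l$. By Fatou's lemma,
almost surely
\begin{equation}\label{mart}
\liminf_{l\to\infty}\Gamma_l^{-1}\int_\Lambda\mathcal M_l^2\,d\lambda<\infty .
\end{equation}
Fix signs for which \e{mart} holds for each member of a sequence of intervals
$\Lambda\ni\lambda_0$ exhausting $\cS$.

\emph{Step 4. Absence of the absolutely continuous part.} Suppose that, for one
of these intervals and some $c_0>0$, the set
$\cB=\{\lambda\in\Lambda:\Xi'(\lambda)\ge c_0\}$ has positive measure. Then
\begin{equation}\label{XB}
\int_\cB|X_j|^2d\lambda\ge cE_j^2\q\text{for all large }j .
\end{equation}
Otherwise, by Montel's theorem, a subsequence of the functions $X_j/E_j$ would
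converge locally uniformly in $\cU$ to an analytic function vanishing almost
everywhere on $\cB$. This function would be identically zero, contrary to
\e{X0}.

Now integrate \e{inc} over $\cB$. Lemma~\ref{LR}, applied to the bounded
sequences $\hat X_j/(E_j^2+\Delta_j)$ and $X_j^2/(E_j^2+\Delta_j)$, shows that
the third term on the right contributes $o(E_j^2+\Delta_j)$. Recall that
$E_j\to0$ and $\sum\Delta_j<\infty$. Summing over $j$ and using \e{XB} and
\e{mart}, we find that
\[
\int_\cB\ln|\ti B_{p_l}|\,d\lambda\ge c\Gamma_l-C\Gamma_l^{1/2}-C\to\infty
\]
along a subsequence. On the other hand, by \e{av},
\[
\int_\cB\ln|\ti B_{p_l}|\,d\lambda\le\int_\cB|\ti B_{p_l}|^2d\lambda
\le c_0^{-1}\int_\Lambda|\ti B_{p_l}|^2d\Xi\le C .
\]
This contradiction proves Theorem~\ref{TC}.

\subsection{Embedded eigenvalues}

It remains to prove Proposition~\ref{PE}. Fix $\lambda\in\cS$, take $\xi_n=0$
and write $\ti A_n(\lambda)=|\ti A_n|e^{i\phi_n}$. This number depends only on
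$\zeta_m$ with $m<n$. So we may put $\zeta_n=0$ for $n<N$ and define
recursively
\[
\zeta_n=4d_n\sin\theta_n(\lambda)\sin2\phi_n,\qquad
d_n=\ln(x_{n+1}/x_n)=O(n^{-1}),\q n\ge N .
\]
Then $\zeta_n=O(n^{-1-\nu})$ and $E_j=O(j^{-1})$. Since
$\ti B_n=\overline{\ti A_n}$, formula \e{T0} gives
\[
\ti A_{n+1}/\ti A_n=e^{i\theta_n}
\big(1-4id_n(1+e^{-2i\phi_n})\sin2\phi_n+O(\delta_n)\big).
\]
Therefore, with a suitable choice of the arguments,
\[
\ln|\ti A_{n+1}/\ti A_n|=-4d_n\sin^22\phi_n+O(\delta_n),\qquad
\phi_{n+1}-\phi_n=\varkappa n^{-\nu}(1+o(1)).
\]
Group the indices according to the integer part of $\phi_n/\pi$. A group near
$n$ has $O(n^\nu)=o(n)$ elements. On it, both $d_n$ and the small steps
$\phi_{n+1}-\phi_n$ are constant up to factors $1+o(1)$. Comparison with a
Riemann sum shows that the mean of $\sin^22\phi_n$ over a group, with weights
$d_n$, tends to $1/2$. Hence $|\ti A_n|=x_n^{-2+o(1)}$, and by \e{AB} and \e{x}
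\[
\sum_{n\ge N}P_n(\lambda)^2\le C\sum_{n\ge N}(x_{n+1}-x_n)x_n^{-3}<\infty .
\]
Thus $\lambda$ is an eigenvalue of $J$.

\begin{thebibliography}{99}

\bibitem{Akh} N.~I. Akhiezer, \emph{The classical moment problem and some
related questions in analysis}, Oliver and Boyd, 1965.

\bibitem{Br} J. Breuer, Spectral and dynamical properties of certain random
Jacobi matrices with growing parameters, arXiv:0708.0670.

\bibitem{CK1} M. Christ and A. Kiselev, Absolutely continuous spectrum for
one-dimensional Schr\"odinger operators with slowly decaying potentials: some
optimal results, J. Amer. Math. Soc. \textbf{11} (1998), 771--797.

\bibitem{CK2} M. Christ and A. Kiselev, Absolutely continuous spectrum of Stark
operators, Ark. Mat. \textbf{41} (2003), 1--33.

\bibitem{DS} D. Damanik and B. Simon, Jost functions and Jost solutions for
Jacobi matrices, I. A necessary and sufficient condition for Szeg\H{o}
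asymptotics, Invent. Math. \textbf{165} (2006), 1--50.

\bibitem{DK} P. Deift and R. Killip, On the absolutely continuous spectrum of
one-dimensional Schr\"odinger operators with square summable potentials, Comm.
Math. Phys. \textbf{203} (1999), 341--347.

\bibitem{De} S.~A. Denisov, On a conjecture by Y.~Last, arXiv:0908.3681.

\bibitem{Du} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{JNS} J. Janas, S. Naboko and E. Sheronova, Asymptotic behavior of
generalized eigenvectors of Jacobi matrices in the critical (``double root'')
case, Z. Anal. Anwend. \textbf{28} (2009), 411--430.

\bibitem{Ki} R. Killip, Perturbations of one-dimensional Schr\"odinger
operators preserving the absolutely continuous spectrum, Int. Math. Res. Not.
(2002), no.~38, 2029--2061.

\bibitem{KS} R. Killip and B. Simon, Sum rules for Jacobi matrices and their
applications to spectral theory, Ann. of Math. \textbf{158} (2003), 253--321.

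\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, Modified Pr\"ufer and EFGP
transforms and the spectral analysis of one-dimensional Schr\"odinger
operators, Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{LS} Y. Last and B. Simon, Eigenfunctions, transfer matrices, and
absolutely continuous spectrum of one-dimensional Schr\"odinger operators,
Invent. Math. \textbf{135} (1999), 329--367.

\bibitem{NS} S. Naboko and S. Simonov, Titchmarsh--Weyl formula for the
spectral density of a class of Jacobi matrices in the critical case,
arXiv:1911.10282.

\bibitem{Re} C. Remling, The absolutely continuous spectrum of one-dimensional
Schr\"odinger operators with decaying potentials, Comm. Math. Phys.
\textbf{193} (1998), 151--170.

\bibitem{ST1} G. \'Swiderski and B. Trojan, Orthogonal polynomials with
periodically modulated recurrence coefficients in the Jordan block case,
arXiv:2008.07296.

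\bibitem{ST2} G. \'Swiderski and B. Trojan, Orthogonal polynomials with
periodically modulated recurrence coefficients in the Jordan block case II,
arXiv:2107.11154.

\bibitem{ST3} G. \'Swiderski and B. Trojan, Asymptotic zeros' distribution of
orthogonal polynomials with unbounded recurrence coefficients,
arXiv:2311.04853.

\bibitem{Te} G. Teschl, \emph{Jacobi operators and completely integrable
nonlinear lattices}, Amer. Math. Soc., 2000.

\bibitem{Y2} D.~R. Yafaev, Asymptotic behavior of orthogonal polynomials.
Singular critical case, arXiv:2006.02907.

\bibitem{Y} D.~R. Yafaev, Spectral theory of Jacobi operators with increasing
coefficients. The critical case, arXiv:2305.19680.

\end{thebibliography}

\end{document}
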